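# ROUGHNESS FROM THE ZERO CONTOUR: ANOMALOUS SCALING IN THE EROSION OF TILTED LANDSCAPES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary state of the Pastor-Satorras–Rothman equation for an eroding slope, with static noise and in the physical dimension $d=2$. The renormalization group has given the roughness exponents $(\alpha_\perp,\alpha_\parallel)=(5/6,5/8)$ at first order and $(2/3,2/5)$ at the functional level. We prove that neither pair describes the height-height correlations. Up to logarithms, these correlations are determined by the probability that the surface lies near the level at which the nonlinear diffusivity vanishes. That probability defines a further exponent $\theta$, for which we prove $0<\theta\le3/2$. The roughness exponents are $\alpha_\parallel=(2+\theta)/5$ and $\alpha_\perp=\min\{1,(2+\theta)/3\}$. Thus $2/5<\alpha_\parallel\le7/10$, and the relation $\alpha_\perp=\min\{1,5\alpha_\parallel/3\}$ is exact. We also prove that the surface multiscales, and that its roughness across the slope exceeds its roughness down the slope by a factor that grows with distance. No expansion or truncation is used. The value of $\theta$ remains open.

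**Keywords:** Erosion, anisotropy, stochastic equation, anomalous scaling, multiscaling

## 1. Introduction

Much of our understanding of rough surfaces comes from scaling arguments. Most of them assume that one exponent describes both the growth of the total relief with system size and the growth of height differences with distance. The assumption matters in geomorphology, because a theory usually computes the first quantity while a map supplies the second. Here we examine it in a model of erosion for which it can be tested by proof.

The measured quantity is the correlation function
$$C(\mathbf r)=\langle|h(\mathbf x+\mathbf r)-h(\mathbf x)|^2\rangle^{1/2},\tag{1}$$
which is fitted to a power $r^\alpha$. On a slope there are two exponents, $\alpha_\parallel$ in the downhill direction and $\alpha_\perp$ across it. Pastor-Satorras and Rothman [1, 2] proposed a diffusion equation whose downhill diffusivity increases as $h^2$. For static noise, a first-order expansion about $d=4$ led them to $\alpha_\perp=5/6$ and $\alpha_\parallel=5/8$ in $d=2$.

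Antonov and Kakin [3] later showed that renormalization generates infinitely many couplings, which that calculation omits; static noise is treated in [4]. Duclut and Delamotte [5] followed all these couplings in a nonperturbative approximation. They found a line of fixed points labeled by the growth of the flux at large $h$. For the cubic flux of [1, 2], their formulas give $\alpha_\perp=2/3$ and $\alpha_\parallel=2/5$.

There is reason to doubt that fixed-point exponents govern (1). Bernard, Fedorenko, Le Doussal and Rosso [6] studied the one-dimensional equation with thermal noise. Using simulations and a random-walk approximation, they found multiscaling and local exponents that differ from the global ones. Bernard [7] notes that this approximation can also be applied to the anisotropic problem. In a solvable one-dimensional model, Bernard, Iguain, Kolton and Rosso [8] traced multiscaling to rare zero crossings. We take from these works the idea that the level of smallest diffusivity may control the correlations.

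Our aim is to establish what happens in the two-dimensional equation itself. We show that the correlation functions in both directions are determined by one function, the probability $N(\varepsilon)$ that $|h|\le\varepsilon$. We then bound $N$ from both sides. It cannot decay too quickly, because the surface must pass through zero, and this gives $\alpha_\parallel\le7/10$. It must decay at least as a power, because the noise opens holes in the set $\{|h|\le\varepsilon\}$ at many scales, and this gives $\alpha_\parallel>2/5$.

Several of our tools are classical. They are Stampacchia's truncations [9], DiBenedetto's intrinsic rescaling [10], Lebesgue's oscillation lemma (see [11] for its use in degenerate planar equations), and the principle that porosity at many scales makes a set thin [12]. Our comparison with a family of steady solutions is in the spirit of the adapted entropies of Audusse and Perthame [13].

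## 2. Mathematical formulation

We first put the model in dimensionless form. We then define the quantities to be estimated.

### 2.1 The stationary slope

The equation of [1, 2] is
$$\partial_th=\nu_\parallel\partial_\parallel^2h+\nu_\perp\partial_\perp^2h+\frac\lambda3\partial_\parallel^2h^3+\eta,\tag{2}$$
with positive coefficients. The noise is Gaussian and static, with correlations $2D\delta^{(2)}(\mathbf x-\mathbf x')$ smoothed at a fixed microscopic length. We work in a periodic domain $L_\parallel\times L_\perp$ and remove the uniform part of $\eta$, which would make the mean height drift. We set the mean height to zero, the symmetric state about which the expansion in [1, 2] is made.

Given $L_\perp$, we choose a unit of height $H$ and the length $L_\parallel$ by
$$H^3=\frac{2DL_\perp^2}{\nu_\perp^2}\Big(\frac{3\nu_\perp}{\lambda}\Big)^{1/2},\qquad L_\parallel=\Big(\frac{\lambda}{3\nu_\perp}\Big)^{1/2}HL_\perp .$$
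Then $H\propto L_\perp^{2/3}$ and $L_\parallel\propto L_\perp^{5/3}$, so the domain has the self-affine shape selected by the fixed point of [5]. We write $x=x_\parallel/L_\parallel$ and $y=x_\perp/L_\perp$, and measure $h$ in units of $H$. The stationary state solves
$$-h_{yy}-G(h)_{xx}=\eta,\qquad G(h)=\nu h+h^3,\qquad \int h=0\tag{3}$$
on the unit torus, where $\nu=3\nu_\parallel/(\lambda H^2)$.

Our small parameter is $\delta=H_0/H$, with $H_0$ a fixed microscopic height. Taking $H_0$ large enough, we have
$$0<\nu\le\delta^2,\qquad \eta=K_\delta*\Big(W-\int W\Big),\qquad K_\delta(x,y)=\delta^{-4}K(x\delta^{-5/2},y\delta^{-3/2}).$$
Here $W$ is unit white noise and $K$ is a fixed smooth probability density supported in $[-1,1]^2$. Large systems correspond to $\delta\to0$.

For fixed $\delta$ the forcing is smooth and $G'\ge\nu>0$. The standard theory of quasilinear elliptic equations [14] therefore gives a smooth solution. It is unique (Appendix A.2), so its law is translation invariant.

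### 2.2 Scales and correlation functions

Under the change of variables $x=A\rho X$, $y=\rho Y$, $h=Au$, with any choice of origin, Eq. (3) becomes
$$-u_{YY}-\tilde G(u)_{XX}=\sigma\tilde\eta,\qquad \tilde G(u)=\tilde\nu u+u^3,\qquad \sigma=\rho A^{-3/2}.\tag{4}$$
Here $\tilde\eta=(A\rho^2)^{1/2}\eta$ is again a smoothed unit white noise, and $\tilde\nu=\nu/A^2\le1$ whenever $A\ge\delta$. Setting $\sigma=1$ associates with each height $\varepsilon$ the two lengths
$$\xi_\parallel(\varepsilon)=\varepsilon^{5/2},\qquad\xi_\perp(\varepsilon)=\varepsilon^{3/2}.$$

Let $e$ stand for $\parallel$ or $\perp$, and let $\mathbf e$ be the corresponding unit vector. We study
$$C_{e,q}(r)=\langle|h(r\mathbf e)-h(0)|^q\rangle^{1/q},\qquad N(\varepsilon)=P(|h(0)|\le\varepsilon),$$
where brackets denote the average over the noise. The function (1) is the case $q=2$. We write $\langle X;E\rangle$ for the average of $X$ times the indicator of $E$.

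Throughout, $\delta$ is small and $\ell=\log(1/\delta)$. The letters $c$ and $C$, without subscripts, denote positive constants independent of $\delta$, $\nu$, $\varepsilon$ and $r$. We write $a\lesssim b$ for $a\le C\ell^Cb$, and $a\approx b$ when both $a\lesssim b$ and $b\lesssim a$.

## 3. Statistical solutions

### 3.1 Results

**Theorem 1.** *There is a constant $B$ such that, for $1\le q\le2$ and $\xi_e(\delta)\le r\le\ell^{-B}$,*
$$C_{e,q}(r)\approx r\max_{\varepsilon\le1,\ \xi_e(\varepsilon)\ge r}w(\varepsilon),\qquad w(\varepsilon)=\frac{\varepsilon\,N(\varepsilon)^{1/q}}{\xi_e(\varepsilon)}.\tag{5}$$

The range of $r$ runs from the microscopic length to the system size divided by a power of its logarithm. We call it the scaling window.

**Theorem 2.** *There is a constant $\theta_0>0$ such that, for $\delta\le\varepsilon\le1$,*
$$\varepsilon^{3/2}\lesssim N(\varepsilon)\lesssim\varepsilon^{\theta_0}.\tag{6}$$

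We define the exponents without assuming pure power laws. Let $\theta$ be the supremum of the $t$ for which $N(\varepsilon)\lesssim\varepsilon^t$ on $[\delta,1]$ as $\delta\to0$. Let $\alpha_{e,q}$ be the supremum of the $\alpha$ for which $C_{e,q}(r)\lesssim r^\alpha$ throughout the scaling window. When a power law does hold, these are its exponents. We write $\alpha_e=\alpha_{e,2}$.

**Corollary.** *We have $0<\theta\le3/2$ and, for $1\le q\le2$,*
$$\alpha_{\parallel,q}=\frac25\Big(1+\frac\theta q\Big),\qquad\alpha_{\perp,q}=\min\Big\{1,\frac23\Big(1+\frac\theta q\Big)\Big\}.\tag{7}$$
*In particular, $\alpha_{\parallel,q}$ is strictly decreasing in $q$, and*
$$\frac25<\alpha_\parallel\le\frac7{10},\qquad\alpha_\perp=\min\Big\{1,\frac53\alpha_\parallel\Big\}.\tag{8}$$
*At a common distance $R$ in microscopic units, with $1\le R\le\delta^{-3/2}\ell^{-B}$,*
$$\frac{C_{\perp,2}(R\delta^{3/2})}{C_{\parallel,2}(R\delta^{5/2})}\gtrsim R^{4/15}.\tag{9}$$

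This section proves Theorem 1 and the lower bound in (6), and deduces the Corollary from the two theorems. The upper bound in (6) is proved in Section 4.

### 3.2 Slopes within a band of heights

Fix $\varepsilon\in[\delta,1]$. Let $f$ be the sum of the Fourier modes of $\eta$ with $k_y=0$ and $|k_x|\le1/\varepsilon$. Since $\mathbf k\in2\pi\mathbb Z^2$, we have $f=0$ when $\varepsilon=1$. Solve $(\varepsilon^2\partial_x^2+\partial_y^2)U=\eta-f$ and put $\mathbf F=(\varepsilon U_x,U_y)$. Then
$$\eta=f+\varepsilon\partial_xF_1+\partial_yF_2.\tag{10}$$
Define $M_\varepsilon=\varepsilon^{1/2}(\sup|f|+\sup|\mathbf F|)$. Appendix A.1 shows that
$$P(M_\varepsilon>C\ell)+\langle M_\varepsilon^2;M_\varepsilon>C\ell\rangle\le\delta^{20}.\tag{11}$$

Consider the band $\mathcal B_\varepsilon=\{\varepsilon/2<|h|\le\varepsilon\}$. Let $\varphi_\varepsilon$ be the odd Lipschitz function whose derivative is one for $\varepsilon/2<|s|\le\varepsilon$ and zero elsewhere. Multiplying (3) by $\varphi_\varepsilon(h)$ and using (10), we obtain
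$$\int_{\mathcal B_\varepsilon}\big(h_y^2+G'(h)h_x^2\big)=\int\varphi_\varepsilon(h)f-\int_{\mathcal B_\varepsilon}(\varepsilon F_1h_x+F_2h_y).$$
On the band, $G'(h)\ge3\varepsilon^2/4$. Also $|\varphi_\varepsilon|\le\varepsilon/2$. Young's inequality then gives
$$\int_{\mathcal B_\varepsilon}(h_y^2+\varepsilon^2h_x^2)\le C\big(\varepsilon^{1/2}M_\varepsilon+\varepsilon^{-1}M_\varepsilon^2|\mathcal B_\varepsilon|\big).$$
Averaging with the help of (11), we find
$$\langle h_y^2+\varepsilon^2h_x^2;\mathcal B_\varepsilon\rangle\lesssim\varepsilon^{1/2}+N(\varepsilon)/\varepsilon.\tag{12}$$
The same computation with $\varepsilon=1$ and the multiplier $\varphi_{\rm out}(h)=\operatorname{sgn}(h)(|h|-1)_+$ gives
$$\langle|\nabla h|^2;|h|>1\rangle\lesssim1.\tag{13}$$

We now use the fact that the surface crosses the band. With probability at least $c$, half of the lines $x=\text{const}$ contain both a point where $h\ge1$ and a point where $h\le-1$ (Appendix A.2). Hence $\langle|h_y|;\mathcal B_\varepsilon\rangle\ge c\varepsilon$. By the Cauchy–Schwarz inequality and (12),
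$$\varepsilon^2\lesssim N(\varepsilon)\,\varepsilon^{1/2}+N(\varepsilon)^2/\varepsilon .$$
Whichever term on the right is larger, it follows that $N(\varepsilon)\gtrsim\varepsilon^{3/2}$. This is the lower bound in (6). It also lets us simplify (12) to
$$\langle h_y^2+\varepsilon^2h_x^2;\mathcal B_\varepsilon\rangle\lesssim N(\varepsilon)/\varepsilon.\tag{14}$$

### 3.3 Upper bound on the correlations

Let $\varepsilon_*$ be the smallest number $2^{-j}$ with $\xi_e(\varepsilon_*)\ge r$. We slice the surface into bands,
$$h=\varphi_{\rm in}(h)+\sum_{\varepsilon_*\le\varepsilon=2^{-j}\le1}\varphi_\varepsilon(h)+\varphi_{\rm out}(h),$$
where $\varphi_{\rm in}$ clips its argument to $[-\varepsilon_*/2,\varepsilon_*/2]$. For $q\le2$, Hölder's inequality and (14) give
$$\langle|\partial_e\varphi_\varepsilon(h)|^q\rangle^{1/q}\le N(\varepsilon)^{1/q-1/2}\langle(\partial_eh)^2;\mathcal B_\varepsilon\rangle^{1/2}\lesssim w(\varepsilon).$$
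The increment of $\varphi_\varepsilon(h)$ over a distance $r$ thus has $L^q$ norm $\lesssim rw(\varepsilon)$. By (13), the outer term contributes $\lesssim r\lesssim rw(1)$.

It remains to treat the inner term. If $|h|>\varepsilon_*$ at both endpoints, its increment equals that of $\varphi_{\varepsilon_*}(h)$. Otherwise the increment is at most $\varepsilon_*$, and this case has probability at most $2N(\varepsilon_*)$. The additional contribution is at most $2\varepsilon_*N(\varepsilon_*)^{1/q}\le Crw(\varepsilon_*)$. Since there are at most $C\ell$ bands, the upper bound in (5) follows.

### 3.4 Lower bound on the correlations

Where $|h|$ is small, the diffusivity is too weak to smooth out the noise. The next lemma makes this quantitative.

**Lemma 1.** *Suppose that $\delta\le\varepsilon\le1/2$ and $N(2\varepsilon)\lesssim N(\varepsilon)$. There is a constant $B_0\ge1$, depending on the implied constants in this hypothesis, such that*
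$$C_{e,q}(\kappa\,\xi_e(\varepsilon))\ge c\,\kappa\,\varepsilon\,N(\varepsilon)^{1/q}\qquad\text{whenever}\quad100(\delta/\varepsilon)^{3/2}\le\kappa\le\ell^{-B_0}.$$

*Proof.* We use (4) with $A=\varepsilon$ and $\rho=\varepsilon^{3/2}$, and abbreviate $N=N(\varepsilon)$. Equation (10) becomes $\tilde\eta=\varepsilon^2f+\nabla\cdot(\varepsilon^{1/2}\mathbf F)$, where both $\varepsilon^2|f|$ and $\varepsilon^{1/2}|\mathbf F|$ are at most $M_\varepsilon$.

Let $\chi(s)$ equal one for $|s|\le1$, vanish for $|s|\ge2$, and be linear in between. Put $g=\chi(u)$. Estimate (14) at level $2\varepsilon$, followed by the Cauchy–Schwarz inequality, gives
$$\langle|\nabla g|^2\rangle\lesssim N,\qquad\langle|\nabla g|\rangle\lesssim N.\tag{15}$$

Fix a smooth function $0\le\omega\le1$ supported in $[0,\frac12]^2$ and equal to one on $[\frac18,\frac38]^2$. For $j=1,\dots,n$, with $n=\lceil C\ell\rceil$, define
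$$\omega_j(z)=\omega(z/\kappa-3j\mathbf e),\qquad\psi_j(z)=\omega_j(z-\kappa\mathbf e)-\omega_j(z),\qquad I_j=\int\psi_j\tilde\eta .$$
The $\psi_j$ have zero integral, and their supports are separated by much more than the smoothing length. The $I_j$ are therefore independent Gaussian variables with standard deviation at least $c\kappa$. Hence $\sum_j|I_j|\ge cn\kappa$ except with probability $\delta^{20}$.

Let $\beta_1'=\chi$ and $\beta_2'=\chi\tilde G'$. Both functions $\beta_i$ have Lipschitz constant at most 13. Multiplying (4) by $g\psi_j$, we find
$$I_j=-\int\big[\beta_1(u)\partial_Y^2\psi_j+\beta_2(u)\partial_X^2\psi_j\big]+\int\chi'(u)\psi_j\big(u_Y^2+\tilde G'(u)u_X^2\big)+\int(1-g)\psi_j\tilde\eta .$$
In the first integral we move the finite difference from $\psi_j$ onto $\beta_i(u)$. In the last we integrate by parts. With $S_j$ the support of $\psi_j$, which has area at most $\kappa^2$, this gives
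$$|I_j|\le C\int_{S_j}\Big[\frac{|u(z+\kappa\mathbf e)-u(z)|}{\kappa^2}+|\nabla g|^2+M_\varepsilon\Big(|\nabla g|+\frac{1-g}{\kappa}\Big)\Big]dz.\tag{16}$$

Let $E$ be the event that $|u(0)|\le1$, $M_\varepsilon\le C\ell$ and $\sum_j|I_j|\ge cn\kappa$. Since $N\gtrsim\delta^{3/2}$, we have $N/2\le P(E)\le N$. On $E$ we have $1-g(z)=|g(z)-g(0)|$. For $z\in S_j$, translation invariance and (15) give
$$\langle|g(z)-g(0)|\rangle\le|z|\,\langle|\nabla g|\rangle\lesssim\kappa N .$$
We now sum (16) over $j$, average over $E$, and divide by $n$. Applying Hölder's inequality to the first term, we obtain
$$c\kappa N\le CN^{1-1/q}\langle|u(\kappa\mathbf e)-u(0)|^q\rangle^{1/q}+C\ell^C\kappa^2N.$$
For $B_0$ large, the last term is less than half of the left side. Returning to the original variables proves the lemma. ∎

To apply the lemma, define $\varepsilon_r$ by $\xi_e(\varepsilon_r)=r$ and put $\varepsilon_1=\ell^{B_0}\varepsilon_r$. If $B$ is large enough, then $\varepsilon_1\le1/2$. Let $\varepsilon$ maximize $w$ on $[\varepsilon_1,1/2]$.

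If $\varepsilon\le1/4$, the inequality $w(2\varepsilon)\le w(\varepsilon)$ gives $N(2\varepsilon)\le8N(\varepsilon)$. If $\varepsilon>1/4$, then $N(2\varepsilon)\le1\lesssim N(\varepsilon)$. The hypothesis of Lemma 1 thus holds with constants that do not depend on $B_0$.

Since $\ell^{-B_0}\xi_e(\varepsilon)\ge2r$, we can choose $\kappa\in[\frac12\ell^{-B_0},\ell^{-B_0}]$ so that $\kappa\xi_e(\varepsilon)=mr$ for an integer $m$. This $\kappa$ is allowed in the lemma, because $\varepsilon\ge\ell^{B_0}\delta$. By the triangle inequality,
$$C_{e,q}(r)\ge\frac1mC_{e,q}(mr)\ge c\,r\,w(\varepsilon).$$
Finally, $N$ is nondecreasing and $N(1/2)\gtrsim1$. The maximum of $w$ over $[\varepsilon_r,1]$ therefore exceeds $w(\varepsilon)$ by at most a factor $C\ell^C$. This completes the proof of Theorem 1.

### 3.5 The exponents

Write $\xi_e(\varepsilon)=\varepsilon^s$. If $N(\varepsilon)\lesssim\varepsilon^t$, then (5) gives $C_{e,q}(r)\lesssim r+r^{(1+t/q)/s}$.

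Conversely, the choices $\varepsilon=1$ and $\varepsilon=\varepsilon_r$ in (5) give $C_{e,q}(r)\gtrsim r$ and $C_{e,q}(r)\gtrsim\varepsilon_rN(\varepsilon_r)^{1/q}$. A bound $C_{e,q}(r)\lesssim r^\alpha$ thus forces $\alpha\le1$ and $N(\varepsilon)\lesssim\varepsilon^{q(s\alpha-1)}$. The last estimate holds trivially for the values $\varepsilon\ge\ell^{-B/s}$ that the window does not reach. Therefore
$$\alpha_{e,q}=\min\{1,(1+\theta/q)/s\}.$$
Theorem 2 gives $0<\theta\le3/2$, so the minimum is unnecessary when $s=5/2$. This proves (7) and (8).

For (9), put $\varepsilon=t\delta$ with $t\le1/\delta$. Then (5) reads
$$C_{\parallel,2}\approx R\delta\max_{t\ge R^{2/5}}t^{-3/2}N(t\delta)^{1/2},\qquad C_{\perp,2}\approx R\delta\max_{t\ge R^{2/3}}t^{-1/2}N(t\delta)^{1/2}.$$
For $t\ge R^{2/3}$, the first expression is at most $R^{-2/3}$ times the second. For $R^{2/5}\le t\le R^{2/3}$, it is at most $R^{-3/5}N(R^{2/3}\delta)^{1/2}$. This is $R^{-4/15}$ times the second expression at $t=R^{2/3}$, and (9) follows.

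## 4. Porosity of the zero contour

We now prove the upper bound in (6). The estimates of Section 3 lose powers of $\ell$, which we cannot afford when gaining a fixed factor at each scale. We therefore use a local argument whose constants do not depend on $\delta$.

Its deterministic input is proved in Appendix A.3. We write $[Z]$ for the Hölder seminorm of exponent $1/2$ on $[-3,3]^2$.

**Lemma 2.** *For every $M\ge1$ and $\kappa\in(0,1)$ there is a $d_0>0$ with the following property. Let $u$ and $Z$ be smooth on $[-3,3]^2$, with $|u|\le1$, $[Z]\le M$, $0<\tilde\nu\le1$ and*
$$-u_{YY}-\tilde G(u)_{XX}=\Delta Z.$$
*If $|u(z_0)|\ge\kappa$ at a point $z_0\in[-1,1]^2$, then $|u|\ge\kappa/4$ within distance $d_0$ of $z_0$.*

### 4.1 Boxes

Let $Q$ be a rectangle with half-sides $A\rho$ in $x$ and $\rho$ in $y$, and let $kQ$ be its concentric enlargement by a factor $k$. The rescaling (4) maps $Q$ to $[-1,1]^2$. We call $Q$ *admissible* if $|h|\le A$ on $3Q$ and $\sigma=\rho A^{-3/2}\le1$. All boxes used below will have $A\ge\delta$ and sides much longer than the smoothing lengths.

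We attach two measures of the noise to $Q$. First, multiply $\tilde\eta$ by a fixed smooth cutoff that equals one on $[-3,3]^2$ and is supported in $[-4,4]^2$. Let $Z_Q$ be the Newtonian potential of the product, so that $\Delta Z_Q=\tilde\eta$ on $[-3,3]^2$.

Second, fix nonzero smooth functions $\psi_\pm$ of zero integral, supported in $\{|X|<1,\ \frac12<\pm Y<1\}$. Put $I_\pm(Q)=\int\psi_\pm\tilde\eta$. In an admissible box, testing (4) against $\psi_\pm$ gives
$$\sigma|I_\pm(Q)|\le C\sup_Q|h|/A.\tag{17}$$

We call $Q$ *bad* if $[Z_Q]>M$, or if both $|I_\pm(Q)|<1/M$. Appendix A.4 shows that the constant $M$ can be fixed so that the following holds.

**Lemma 3.** *Let $Q_0\supset\dots\supset Q_{n-1}$ be deterministic boxes as above. Suppose that $4Q_0$ fits in the torus and that both sides shrink by a factor of at least four at each step. Then the probability that more than $n/10$ of these boxes are bad is at most $6^{-n}$.*

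We subdivide each admissible box by one of three rules.

1. **Bad boxes.** Divide $Q$ into a $4\times4$ grid. The parameter $A$ is unchanged and $\sigma$ becomes $\sigma/4$.

2. **Flat boxes.** Suppose that $Q$ is not bad, that $\sigma\le2^{-12}$, and that $\sup_Q|h|\le2^{-8}A$. Divide $Q$ into a $4\times4$ grid, and cut each of the four inner cells into $2^8$ equal parts in the $x$ direction. The outer cells keep $A$ and have parameter $\sigma/4$. The inner parts have parameters $2^{-8}A$ and $2^{10}\sigma$. They are admissible because their triples lie in $Q$.

3. **Remaining boxes.** Here either $\sup_Q|h|>2^{-8}A$, or $\sigma>2^{-12}$ and (17) applies. In both cases $\sup_Q|h|\ge\kappa A$, with $\kappa=c/M$. Apply Lemma 2 with $Z=\sigma Z_Q$, and fix an integer $\Lambda\ge\max(4,3/d_0)$. In the $\Lambda\times\Lambda$ subdivision of $Q$, there is a cell on which $|h|\ge\kappa A/4$. Delete one such cell. The others keep $A$ and have parameter $\sigma/\Lambda$.

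Every new box is admissible. The reason for these rules is that flat steps increase $\log\sigma$ on average. Since $\sigma$ cannot exceed one, and bad steps are rare, deletions must be frequent.

### 4.2 Counting the deletions

By Appendix A.2, there is an integer $A_0\le C\ell$ such that $\sup|h|\le A_0$ except with probability $\delta^{10}$. On this event we tile the torus with admissible boxes of half-sides $1/16$ and $1/(16A_0)$. They have $\sigma_0=A_0^{-5/2}/16$.

We may assume that $\varepsilon<\kappa^2/16$, since otherwise the bound to be proved is trivial. We subdivide $n$ times, where $n$ is the largest integer with $(2^8\Lambda)^{-n}\ge\varepsilon^{1/2}$. Every box then has $A\ge\varepsilon^{1/2}$ and half-sides at least $\varepsilon^{1/2}/(16A_0)\gg\delta^{3/2}$, as required. Moreover $\kappa A/4>\varepsilon$, so no point with $|h|\le\varepsilon$ is ever deleted.

Fix the noise and pick a point $p$ uniformly on the torus. Let $\sigma_j$ be the parameter of its box after $j$ steps, and let $b_j$ be the number of bad boxes it has met in those steps. We set $\sigma_j^{-a}=0$ once $p$ is deleted. For $a>0$, the three rules multiply $\sigma_j^{-a}$ on average by
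$$2^{2a},\qquad\tfrac34\,2^{2a}+\tfrac14\,2^{-10a},\qquad\Lambda^a(1-\Lambda^{-2}),$$
respectively. The second factor is $1-a\log2+O(a^2)$, and the third is less than one at $a=0$. We may therefore fix $a\in(0,1)$ so that both are at most $2^{-a/2}$. Then
$$\sigma_j^{-a}\,2^{aj/2-5ab_j/2}$$
is a supermartingale. Since $\sigma_n\le1$, the surviving points with $b_n\le n/10$ have area at most $\sigma_0^{-a}2^{-an/4}$.

Now fix $p$ and let the noise vary. The boxes containing $p$ are determined by the sequence of rules applied, so they form one of at most $3^n$ deterministic sequences. By Lemma 3, the event $b_n>n/10$ has probability at most $2^{-n}$. Combining these estimates,
$$N(\varepsilon)\le\delta^{10}+2^{-n}+\sigma_0^{-a}2^{-an/4}\lesssim\varepsilon^{\theta_0},\qquad\theta_0=\frac{a}{8\log_2(2^8\Lambda)}.$$
This completes the proof of Theorem 2.

## 5. Comparison with earlier predictions and field data

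The first-order values of [1, 2] violate (8), since $\alpha_\parallel=5/8$ would require $\alpha_\perp=1$. The values $(2/3,2/5)$ obtained from [5] correspond to $\theta=0$, which Theorem 2 excludes.

The exponent $2/3$ does describe the total relief. Appendix A.2 shows that $\langle h^2\rangle^{1/2}$ is of order $H\propto L_\perp^{2/3}$. The model therefore has anomalous scaling, in the sense that its local and global exponents differ.

The qualitative prediction of [2], that a slope is rougher across than along the downhill direction, was derived there from the linear equation. Equation (9) establishes it for the nonlinear equation, at distances exceeding a power of $\ell$. It also shows that the ratio grows with distance.

For a submarine canyon off Oregon, Ref. [2] reports $\alpha_\parallel\simeq0.67$ and $\alpha_\perp\simeq0.78$. Each value is allowed by (8), but the pair is not. The first would give $\theta\simeq1.35$ and $\alpha_\perp=1$, whereas the second would give $\theta\simeq0.34$ and $\alpha_\parallel\simeq0.47$. The data cover a limited range and were detrended, while our results are asymptotic and concern a periodic domain. The discrepancy therefore does not rule out the model. It does mean that the reported agreement cannot be attributed to the asymptotic exponents of the stationary state studied here.

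## 6. Conclusions

We have shown that the correlations of the erosion equation (2) are determined by the distribution of heights near the contour $h=0$. Three ingredients were needed. An energy identity bounds the slopes in each band of heights. The noise forces height differences wherever $|h|$ is small. The same noise makes the set of small heights porous. Together they give the formula (5), the bounds and exact relation (8), and multiscaling in the downhill direction.

We have not determined $\theta$, and the constant $\theta_0$ produced by our proof is very small. If the probability density of $h$ were bounded near zero uniformly in $\delta$, then $\theta\ge1$, and (7) would give $\alpha_\perp=1$ and $3/5\le\alpha_\parallel\le7/10$. We have not proved such a bound. Other boundary conditions, other aspect ratios and moments with $q>2$ also remain to be treated.

Equations (7) and (8) can be tested without knowing $\theta$. For example, they imply the relation $\alpha_{\parallel,1}=2\alpha_{\parallel,2}-2/5$, which involves downhill transects alone.

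## Appendix

Here we prove the auxiliary estimates used in Sections 3 and 4. We rely on two standard Gaussian facts [15].

The first is concentration. If a measurable seminorm $\mathcal N$ satisfies $\mathcal N(f)\le L\|f\|_2$, then $P(\mathcal N(W)>\langle\mathcal N(W)\rangle+t)\le e^{-t^2/2L^2}$.

The second follows from Dudley's entropy bound. A centered Gaussian field on the torus with variance at most $v$ and gradient variance at most $\delta^{-C}$ has mean supremum at most $C(v\ell)^{1/2}$, provided $v\ge1$.

We also use that the map $W\mapsto\eta$ is a contraction of $L^2$.

### A.1 The noise

The Fourier coefficient $\eta_{\mathbf k}$ has variance at most $\min\{1,C\delta^{-3}k_y^{-2}\}$. The field $f$ contains at most $C/\varepsilon$ modes, so $\langle f^2\rangle\le C/\varepsilon$. For $\mathbf F$ we use
$$\sum_{k_x}\frac1{\varepsilon^2k_x^2+k_y^2}\le\frac C{\varepsilon|k_y|}\quad(k_y\ne0),\qquad\sum_{|k_x|>1/\varepsilon}\frac1{\varepsilon^2k_x^2}\le\frac C\varepsilon .$$
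Summing over $k_y$ gives $\langle|\mathbf F|^2\rangle\le C\ell/\varepsilon$. The gradients of $f$ and $\mathbf F$ have variance at most $\delta^{-C}$. Thus $M_\varepsilon$ has mean at most $C\ell$ and concentrates on the scale $C\ell^{1/2}$, which proves (11).

### A.2 Global bounds

The average $\bar h(y)=\int h\,dx$ solves $-\bar h''=\bar\eta$. It is therefore Gaussian, and it depends only on the modes of $\eta$ with $k_x=0$.

Put $v=h-\bar h$. Subtract the averaged equation from (3) and multiply by $(-\partial_x^2)^{-1}v$. With $J=\sum_{k_x\ne0}k_y^2|v_{\mathbf k}|^2/k_x^2$, the Cauchy–Schwarz inequality gives
$$J+\int\big(G(h)-G(\bar h)\big)v\le\Xi\,\big(J+\|v\|_2^2\big)^{1/2},\qquad\Xi^2=\sum_{k_x\ne0}\frac{|\eta_{\mathbf k}|^2}{k_x^2|\mathbf k|^2}.$$
The integrand is at least $v^4/4$. Hence
$$\|v\|_4^4\le C(1+\Xi^2),\qquad\langle\Xi^2\rangle\le C.\tag{18}$$
In particular, $c\le\langle h^2\rangle\le C$. The same computation applied to the difference of two solutions has zero right side, which proves uniqueness.

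*Crossings.* The variable $b=\int\bar h\sin(2\pi y)\,dy$ is Gaussian, has variance at least $c$, and is independent of $\Xi$. By (18), there is a constant $R_0\ge1$ such that, with probability at least $c$, both $\|v\|_1\le R_0$ and $b\ge5R_0$.

On this event, $\int|v|\,dy\le2R_0$ for at least half of the values of $x$. For these values,
$$\pm\int h(x,y)\,(1\pm\sin2\pi y)\,dy\ge b-4R_0\ge1 .$$
Both weights are probability densities. Therefore $h(x,\cdot)$ reaches both $1$ and $-1$.

*Maximum height.* For $k\ge k_0=1+2\|h\|_1$, the set $\{h>k\}$ has area $\mu(k)\le1/2$. Multiply (3) by $(h-k)_+$ and use (10) with $\varepsilon=1$. This gives $\int_{h>k}|\nabla h|^2\le M_1^2\mu(k)$.

The Sobolev–Poincaré inequality then yields $\|(h-k)_+\|_2\le C\|\nabla(h-k)_+\|_1\le CM_1\mu(k)$. Consequently $I(k)=\int(h-k)_+$ satisfies
$$I\le CM_1\mu^{3/2}=CM_1(-I')^{3/2}.$$
Integrating shows that $I$ vanishes at $k_0+CM_1$. The same argument applies to $-h$. By (11), (18) and concentration for $\Xi$ and $\|\bar h\|_2$, we conclude that $\sup|h|\le C\ell$ except with probability $\delta^{10}$.

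### A.3 Proof of Lemma 2

Since $\tilde G$ is odd, we may assume $u(z_0)\ge\kappa$. Replace $u$ by $u(z_0+sz)$ and $Z$ by $Z(z_0+sz)-Z(z_0)$. The equation is unchanged, and $[Z]\le s^{1/2}M$. We cut off $Z$ outside the disc $|z|\le2$ and extend it periodically with period 6. By choosing $s=s(M,\kappa)$ small, we make $\|Z\|_{C^{1/2}}$ as small as we wish.

*A family of solutions.* For $t$ between $t_1=\kappa/2$ and $t_2=3\kappa/4$, we seek a periodic solution $V_t=t+v$ of the same equation, where $v$ has zero mean. Let $\mathcal A_t$ be the inverse of $-\partial_Y^2-\tilde G'(t)\partial_X^2$ on functions of zero mean. The equation for $v$ is
$$v=\mathcal A_t\big[\Delta Z+\partial_X^2(3tv^2+v^3)\big].$$
We have $3\kappa^2/4\le\tilde G'(t)\le4$. By the Schauder estimates for constant coefficients, $\mathcal A_t\Delta$, $\mathcal A_t\partial_X^2$ and their $t$-derivatives are bounded on $C^{1/2}$ by constants depending only on $\kappa$. The contraction principle gives a solution with
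$$\|v\|_{C^{1/2}}+\|\partial_tv\|_{C^{1/2}}\le C(\kappa)\|Z\|_{C^{1/2}} .$$
It is smooth in $(t,z)$, by the implicit function theorem applied to $t$ and to translations of $Z$. We fix $s$ so that
$$|V_t-t|\le\kappa/8,\qquad\partial_tV_t\ge1/2 .$$

*An energy identity.* Define $T(z)\in[t_1,t_2]$ by $u(z)=V_{T(z)}(z)$. We set $T=t_1$ where $u\le V_{t_1}$, and $T=t_2$ where $u\ge V_{t_2}$. The function $T$ is Lipschitz. Put
$$\Phi=\int_{t_1}^T(u-V_t)\,dt,\qquad\Psi=\int_{t_1}^T\big(\tilde G(u)-\tilde G(V_t)\big)\,dt.$$
Both are bounded by an absolute constant.

A first differentiation produces no endpoint term, because almost everywhere either $u=V_T$ or $\nabla T=0$. In the second differentiation we use that $\nabla(u-V_t)=(\partial_tV_t)\nabla T$ at $t=T$, wherever $t_1<T<t_2$. The terms under the integral sign cancel, since $u$ and $V_t$ solve the same equation in $|z|<2$. What remains is
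$$\Phi_{YY}+\Psi_{XX}=(\partial_tV_t)\big|_{t=T}\,\big(T_Y^2+\tilde G'(u)T_X^2\big).$$
The noise has disappeared from this identity. Where $\nabla T\ne0$ we have $u\ge3\kappa/8$, and hence $\tilde G'(u)\ge\kappa^2/3$. Testing against a cutoff gives
$$\int_{|z|<1}|\nabla T|^2\le C\kappa^{-2}.\tag{19}$$

*Oscillation on circles.* We use the comparison principle for elliptic equations in divergence form [14, Theorem 10.7]. In our case it states that two smooth solutions with the same forcing, if ordered on a circle, are ordered inside it.

Suppose that $u(z_1)<\kappa/4$ at a point with $|z_1|\le d_1<1$. Then $u(z_1)<V_{t_1}(z_1)$, while $u(0)>V_{t_2}(0)$. By comparison, $T$ takes both values $t_1$ and $t_2$ on every circle $|z|=\varrho$ with $d_1<\varrho<1$. The integral of $|\nabla T|^2$ along such a circle is at least $c\kappa^2/\varrho$. Hence
$$\int_{|z|<1}|\nabla T|^2\ge c\kappa^2\log(1/d_1).$$
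This contradicts (19) for $d_1=\exp(-C\kappa^{-4})$ with $C$ large. The lemma follows with $d_0=sd_1$. ∎

### A.4 Proof of Lemma 3

If more than $n/10$ boxes are bad, then one of the two defining conditions holds for at least $n/20$ of them. We treat the conditions separately.

*Large noise.* Consider the seminorm $\mathcal N=(\sum_j[Z_{Q_j}]^2)^{1/2}$. The increments of $Z_Q$ have variance at most $C|z-z'|^2\log(20/|z-z'|)$. Kolmogorov's criterion gives $\langle[Z_Q]^2\rangle\le C$, so $\langle\mathcal N\rangle\le C\sqrt n$.

To apply concentration, replace $\eta$ by a deterministic function $f$. Put $U_j=4Q_j$ and $U_n=\emptyset$. These sets are nested, with $|U_{j+1}|\le|U_j|/16$. Translating the logarithmic kernel by $z$ changes it by at most $C|z|^{1/2}$ in $L^4$. Hölder's inequality therefore gives
$$[Z_{Q_j}]\le C|U_j|^{-1/4}\|f\|_{L^{4/3}(U_j)}\le C\sum_{i\ge j}2^{-(i-j)}\|f\|_{L^2(U_i\setminus U_{i+1})}.$$
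Squaring and summing over $j$, we get $\mathcal N(f)\le C\|f\|_2$. For large $M$, it follows that
$$P(\mathcal N^2\ge M^2n/20)\le e^{-cM^2n}.$$

*Small noise.* The side of $Q_{j+1}$ in the $y$ direction is at most a quarter of that of $Q_j$. One of the two functions $\psi_\pm$ of $Q_j$ is therefore supported at a distance from $Q_{j+1}$ of at least a quarter of the half-side $\rho$ of $Q_j$. Select that function for each $j<n-1$, and either function for the last box.

The selected variables $I_\pm(Q_j)$ are independent Gaussians with variance at least $c$. The probability that at least $n/20$ of them are smaller than $1/M$ in modulus is at most $2^n(C/M)^{n/20}$.

For a large constant $M$, each of the two probabilities is at most $6^{-n}/2$. This choice of $M$ does not depend on $\Lambda$. ∎
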